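\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\on}{\operatorname}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BG}{\mathbb G}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bL}{\mathbf L}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gr}{\mathrm{Gr}}
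\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sp}{\on{Sp}}
\newcommand{\Sym}{\on{Sym}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\Av}{\on{Av}}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\CHom}{\mathcal{H}om}
\newcommand{\Wmod}{\CW\text{-}\mathrm{mod}}

\begin{document}

\title{The universal ring object via a cyclic vector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Braverman, Dhillon, Finkelberg, Raskin and Travkin: the twisted
derived Satake equivalence takes the universal ring object of $G=\Sp(2n)$ to the ring of functions on
the Whittaker reduction of $T^*G$. We apply a single Hecke operator to the vacuum module of the Weyl
algebra, and deduce the theorem from the answer by linear algebra. We do not use the theta-sheaf, the
Radon transform, or a prior identification of the underlying objects. The isomorphism is obtained for
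algebras in the dg-category, and not only in its homotopy category.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Coulomb branches and the universal ring object}
Let $\CK=\BC(\!(t)\!)\supset\CO=\BC[\![t]\!]$. The Coulomb branch of a $3d\ \mathcal N=4$ gauge theory
with matter $\bN\oplus\bN^*$ is the spectrum of the equivariant cohomology of a ring object on the
affine Grassmannian of the gauge group~\cite{bfn}. In~\cite{bdfrt} this description is extended to any
symplectic representation $\bM$ without anomaly. All the resulting ring objects are pulled back from a
single twisted one, denoted $\fR$, which lives on the affine Grassmannian of $G=\Sp(\bM)$. It is the
internal endomorphism algebra of the vacuum module $\CF$ over the Weyl algebra of $\bM_\CK$.

\subsection{The main theorem}
Put $\fg=\on{Lie}G$ and $S=\Sym^\bullet(\fg[-2])$. The twisted derived Satake equivalence $\Phi$ takes
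$\fR$ to an algebra in the category $D^G(S)$ of equivariant dg-modules over $S$. Another algebra in
this category is the ring $\fK$ of functions on the Whittaker reduction of $T^*G$. Precise definitions
are recalled in~\S\ref{setup}.

\begin{thm}
\label{main}
The algebras $\Phi\fR$ and $\fK$ in the dg-category $D^G(S)$ are isomorphic.
\end{thm}

Passing to the homotopy category we get an isomorphism of ring objects, which
is~\cite[Theorem 3.4.1]{bdfrt}.\footnote{According to~\cite{bdfrt}, the problem of computing $\Phi\fR$
is due to V.~Drinfeld, and the answer was predicted by D.~Gaiotto.}

\subsection{Earlier work}
In~\cite{bdfrt} the object $\fR$ is identified with a Radon transform of the theta-sheaf. The
isomorphism of the objects underlying $\Phi\fR$ and $\fK$ is then quoted
from~\cite[Proposition 9.54]{dlyz}. The two multiplications are compared afterwards, using a computation
of $\Ext^\bullet(\fK\star\fK,\fK)$ and the auxiliary objects of~\cite[\S2.9]{bft}. We use none of these
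steps. Our inputs are the two constructions that enter the statement, namely the equivalence $\Phi$ and
the loop group action on modules over the Weyl algebra, together with Kostant's theorem on the slice.

Several ingredients below have earlier counterparts; we prove all of them in the form needed.
Proposition~\ref{hecke} is a local $D$-module version of S.~Lysenko's Hecke property of the
theta-sheaf~\cite{l}. Lemma~\ref{vacuum} is an elementary substitute
for~\cite[Lemma 3.2.2]{bdfrt}, and~\eqref{two exts} consists of two cases
of~\cite[Lemma 3.3.1]{bdfrt}. The description of $\fK$ by cyclic vectors (Lemma~\ref{cyclic}) appears
in~\cite[\S5.1]{bdfrt}, where it serves to give an orthosymplectic model of $\fK$. Analogous
endomorphism algebras for dual pairs are computed in~\cite{f,m}. In~\cite{m} formality comes from purity
and commutativity from the localization theorem; that paper also uses, as we do, that an equivariant map
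of torsors is invertible. In the present case both formality and commutativity follow from degree
considerations.

\subsection{Idea of the proof}
Let $\dim\bM=2n$, and let $V$ be the defining representation of $G$ on the coherent side. The ring $\fK$
is generated by the coordinates of a matrix $x\in\fg$ and of a vector $u\in V$, subject to the relations
\[\langle u,x^ku\rangle=0\quad(0\leq k<2n-1),\qquad\langle u,x^{2n-1}u\rangle=1.\]
The ring $B=H^\bullet(\Phi\fR)$ already contains $x$, so we have to find $u$.

In~\S\ref{geometry} we show that the Hecke operator attached to $V$ takes $\CF$ to a sum of $2n$ shifts
of $\CF$. This provides $V\otimes B$ with a basis of invariant vectors over $B$, and $u$ is the basis
vector of lowest degree. In~\S\ref{algebra} we check that it works. It is cyclic because the generic
characteristic polynomial is irreducible. The relations hold because $B^G$ vanishes in negative degrees.
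The coordinates of $u$ commute because $u\otimes u$ is the only invariant of its degree, up to a scalar.
The same degree bounds lift the resulting isomorphism $\fK\simeq B$ to the dg-level.

\section{Setup and notation}
\label{setup}

\subsection{Twisted Satake category}
\label{satake}
Let $\CH$ be the renormalized category of $G_\CO$-equivariant $D$-modules on $\Gr=G_\CK/G_\CO$, twisted
by the power $-1/2$ of the determinant line bundle. Thus $\CH$ is the Ind-completion of the category of
bounded coherent equivariant complexes. We identify it with its constructible version by the
Riemann--Hilbert correspondence. Convolution is denoted by $\star$, and its unit by $\one$. We have
$\Ext^\bullet(\one,\one)=H^\bullet_G(\pt)$.

Fix the coweight $\lambda=(1,0,\ldots,0)$. The orbit $j\colon\Gr^\lambda\hookrightarrow\Gr$ is an
$\mathbb A^1$-bundle over $\BP(\bM)$, so it has dimension $2n$. Its boundary is the base point. Let
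$\IC\in\CH$ be the intermediate extension of the twisted rank one local system on $\Gr^\lambda$.

The twisted derived Satake equivalence is the composition of~\cite[Example 1.10]{dlyz} with the derived
Satake equivalence~\cite{bf} for $\on{SO}(2n+1)$. All we need to know about it is that
\begin{equation}
\label{Phi}
\Phi\colon\CH\xrightarrow{\ \sim\ }D^G(S)\ \text{ is monoidal, and }\ \Phi(\IC)\simeq V\otimes S.
\end{equation}
The second property holds because $\Phi$ extends the abelian twisted Satake equivalence,
cf.~\cite[Theorem 3]{l}.

\subsection{Weyl algebra}
\label{weyl}
Let $\CW$ be the completed Weyl algebra of $\bM_\CK$ with respect to the form
$\on{Res}\langle\,,\rangle dt$. For $v\in\bM$ we put $v_i=vt^i\in\CW$. The element
$w\mapsto t^m\langle v,w\rangle v$ of $\fg_\CO$ acts on discrete $\CW$-modules by the quadratic operator
\begin{equation}
\label{quadratic}
q_{v,m}=\frac12\sum_{i+j=m-1}v_iv_j\qquad(m\geq0).
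\end{equation}
The vacuum module is $\CF=\CW/\CW\bM_\CO$; it is denoted $\BC[\bM_\CO]$ in~\cite{bdfrt}.

The renormalized dg-category $\Wmod$ of discrete modules carries a strong action of $G_\CK$ of level
$-1/2$. It is defined by the quadratic operators, through the formalism of Harish-Chandra
data~\cite[\S10]{r}; see~\cite[\S2.4]{bdfrt}. We recall the basic features of this construction.

\begin{enumerate}
\item[(i)] Put $\bL=t^{-1}\bM[t^{-1}]$. Then $\Wmod$ is the colimit, under direct images, of the
categories of $D$-modules on finite dimensional subspaces of $\bL$. Here $\bL$ acts by constant vector
fields and $\bM_\CO$ by linear functions, and $\CF$ is the delta-module at the origin. The natural
$t$-structure has discrete modules as its heart, and a bounded below object without cohomology is zero.
\item[(ii)] A point $g\in G_\CK$ acts by transport of structure. In particular,
$g\CF=\CW/\CW\cdot g\bM_\CO$.
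\item[(iii)] Let $K\subset G_\CO$ be a connected subgroup containing a congruence subgroup. The forgetful
functor $\Wmod^K\to\Wmod$ is conservative and $t$-exact. The heart of $\Wmod^K$ is the full subcategory
of discrete modules on which the action of $\on{Lie}K$ integrates to an algebraic action of $K$.
\end{enumerate}

We write $\Ext_K^\bullet$ for $\Ext^\bullet$ in $\Wmod^K$. As for any strong action,
$\Ext^\bullet_K(N,N')$ is the cohomology of the classifying space of $K$ with coefficients in a complex
with fiber $\RHom(N,N')$. So if $\Ext^\bullet(N,N')$ is one-dimensional and lies in degree $d$, then
$\Ext^\bullet_K(N,N')$ is a free $H^\bullet_K(\pt)$-module on one generator of degree $d$.

\subsection{The ring object $\fR$}
The category $\CH$ acts on $\Wmod^{G_\CO}$, and the latter contains $\CF$. For $N\in\Wmod^{G_\CO}$ the
internal Hom object $\CHom(\CF,N)\in\CH$ is defined by
\[\RHom_\CH(\CG,\CHom(\CF,N))=\RHom_{G_\CO}(\CG\star\CF,N)\qquad\text{for compact }\CG\in\CH.\]
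Composition makes $\fR:=\CHom(\CF,\CF)$ an algebra, and $\CHom(\CF,N)$ a right $\fR$-module. If $\CG$ is
dualizable, the natural morphism of right $\fR$-modules
\begin{equation}
\label{projection}
\CG\star\fR\to\CHom(\CF,\CG\star\CF)
\end{equation}
is an isomorphism. Indeed, both sides represent the functor
$\CG'\mapsto\RHom_{G_\CO}(\CG^\vee\star\CG'\star\CF,\CF)$.

\subsection{The ring object $\fK$}
We identify $\fg^*$ with $\fg$ by the trace form, so that $S=\BC[\fg]$. Put $Z=S^G$. The characteristic
polynomial of $x\in\fg$ is
\[p(z)=z^{2n}+c_1z^{2n-2}+\cdots+c_n,\qquad\text{and}\quad Z=\BC[c_1,\ldots,c_n],\quad\deg c_i=4i.\]

Choose a basis $b_0,\ldots,b_{2n-1}$ of $V$ with $\langle b_i,b_j\rangle=(-1)^i\delta_{i+j,2n-1}$. Let
$\fb\subset\fg$ consist of upper triangular matrices, and $U\subset G$ of upper unitriangular ones.
Define a regular nilpotent $f\in\fg$ by $fb_i=b_{i+1}$, where $b_{2n}=0$. The Whittaker reduction of
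$T^*G$ is $G\times^U(f+\fb)$, and
\[\fK=\BC[G\times^U(f+\fb)].\]
The group $G$ acts by left translations, and the $S$-algebra structure comes from the moment map
$(g,y)\mapsto\Ad_gy$. The differential is zero. The grading is the usual one on a Whittaker reduction: it
comes from the $\BG_m$-action
\[z\cdot(g,y)=(g\gamma(z)^{-1},\,z^2\Ad_{\gamma(z)}y),\qquad\gamma(z)b_i=z^{2n-1-2i}b_i.\]

By Kostant's theorem~\cite[\S1.2]{k}, there is a slice $\Sigma\subset f+\fb$ that maps isomorphically
onto $\on{Spec}Z$, and the action map $U\times\Sigma\to f+\fb$ is an isomorphism. Hence, as a
$G$-equivariant $Z$-algebra with grading ignored,
\begin{equation}
\label{kostant}
\fK\simeq\BC[G]\otimes Z.
\end{equation}

\section{One Hecke operator}
\label{geometry}

\subsection{Vacuum vectors}

\begin{lem}
\label{vacuum}
If $C\in\Wmod^{G_\CO}$ is bounded below and nonzero, then $\Ext^\bullet_{G_\CO}(\CF,C)\neq0$.
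\end{lem}

\begin{proof}
Let $N$ be the lowest nonzero cohomology of $C$. It suffices to find a nonzero map $\CF\to N$, that is,
a nonzero vector of $N$ killed by $\bM_\CO$. For $k\geq0$ let $N_k\subset N$ be the subspace killed by
$t^k\bM_\CO$. It is stable under the commuting operators from $\bM_\CO$, and it is nonzero for $k\gg0$
since $N$ is discrete.

Suppose that $k\geq1$ and $N_k\neq0$, and let $v\in\bM$. The operators $v_i$ commute with each other.
In the sum~\eqref{quadratic} for $m=2k-1$, every term other than $v_{k-1}^2$ has a factor $v_i$ with
$i\geq k$. So $q_{v,2k-1}$ acts on $N_k$ as $\frac12v_{k-1}^2$. On the other hand, $q_{v,2k-1}$ comes
from $t\fg_\CO$, the Lie algebra of a pro-unipotent group, so it is locally nilpotent on $N$. Thus the
finite dimensional space $t^{k-1}\bM$ acts on $N_k$ by commuting locally nilpotent operators. Their
common kernel $N_{k-1}$ is therefore nonzero. By descending induction, $N_0\neq0$.
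\end{proof}

\subsection{The Hecke property}

\begin{prop}
\label{hecke}
\textup{(a)} The action map $H^\bullet_G(\pt)\to\Ext^\bullet_{G_\CO}(\CF,\CF)$ is an isomorphism.

\textup{(b)} In $\Wmod^{G_\CO}$ we have
$\IC\star\CF\simeq\bigoplus_{i=0}^{2n-1}\CF[2n-1-2i]$.
\end{prop}

\begin{proof}
We have $t^\lambda\bM_\CO=\ell\oplus\ell^\perp$, where $\ell\subset\bL$ is a line and
$\ell^\perp\subset\bM_\CO$ is its annihilator. By~\S\ref{weyl}(i,ii), $t^\lambda\CF$ is the direct image
of the $D$-module $\BC[\ell]$. By Kashiwara's lemma, $\RHom(\CF,t^\lambda\CF)$ can be computed on $\ell$.
It is the complex $\BC[s]\xrightarrow{s}\BC[s]$ in degrees $0,1$, where $s$ is a coordinate on $\ell$.
Likewise, $\RHom(\CF,\CF)$ can be computed on a point. We get
\begin{equation}
\label{two exts}
\Ext^\bullet(\CF,\CF)=\BC,\qquad\Ext^\bullet(\CF,t^\lambda\CF)=\BC[-1].
\end{equation}
The first equality implies~(a).

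By~\eqref{Phi} we have $\Ext^\bullet(\one,\IC)=(V\otimes S)^G$, which vanishes because $-1\in G$ acts on
$V\otimes S$ by $-1$. This space is the equivariant cohomology of the costalk of $\IC$ at the base point.
The costalk is a bounded complex, so it vanishes too. Hence $\IC=j_*j^*\IC$. In other words,
$\IC=\Av_*(\delta_{t^\lambda})[2n]$. Here $\delta_{t^\lambda}$ is the delta-module at $t^\lambda\in\Gr$,
equivariant under the stabilizer $K\subset G_\CO$ of this point, and $\Av_*$ is the right adjoint of the
forgetful functor from $G_\CO$-equivariant to $K$-equivariant objects.

Convolution with $\CF$ is a $G_\CK$-equivariant functor, so it commutes with averaging. Thus
\[\IC\star\CF=\Av_*(t^\lambda\CF)[2n].\]
This object is bounded below, since $\Av_*$ is right adjoint to a $t$-exact functor. The group $K$ is
connected, so adjunction and~\eqref{two exts} give isomorphisms of $H^\bullet_G(\pt)$-modules
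\[\Ext^\bullet_{G_\CO}(\CF,\IC\star\CF)\simeq H^\bullet_K(\pt)[2n-1]\simeq H^\bullet_G(\BP(\bM))[2n-1].\]
The last module is free, with a basis in degrees $2i+1-2n$, $0\leq i\leq2n-1$. This basis defines a
morphism $\bigoplus_i\CF[2n-1-2i]\to\IC\star\CF$. By~(a), it induces an isomorphism on
$\Ext^\bullet_{G_\CO}(\CF,-)$. Its cone is bounded below, and so vanishes by Lemma~\ref{vacuum}.
\end{proof}

\subsection{An invariant frame}
Put $\CA=\Phi\fR$ and $B=H^\bullet(\CA)$. Then $B$ is a graded associative algebra with a $G$-action and
an equivariant homomorphism from $S$ to its center. We do not know yet that it is commutative.

\begin{cor}
\label{frame}
\textup{(a)} The map $Z\to B^G$ is an isomorphism.

\textup{(b)} The right $B$-module $V\otimes B$ has a basis of $G$-invariant vectors
$e_0,\ldots,e_{2n-1}$ with $\deg e_i=2i+1-2n$.
\end{cor}

\begin{proof}
The equivalence $\Phi$ identifies the map in~(a) with
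$\Ext^\bullet(\one,\one)\to\Ext^\bullet(\one,\fR)$, which is the map of Proposition~\ref{hecke}(a). The
object $\IC$ is dualizable by~\eqref{Phi}. So~\eqref{projection} and Proposition~\ref{hecke}(b) give an
isomorphism of right $\fR$-modules $\IC\star\fR\simeq\bigoplus_i\fR[2n-1-2i]$. Apply $\Phi$ and take
cohomology. The vectors $e_i$ are the images of the units of the summands.
\end{proof}

The rest of the proof uses nothing about $\CA$ except this corollary.

\section{Computation of $\Phi\fR$}
\label{algebra}

\subsection{Equations for $\fK$}
Let $T=\BC[V\times\fg]$, with the coordinates of $u\in V$ in degree $1-2n$ and those of $x\in\fg$ in
degree $2$. This is an ordinary polynomial ring; we impose no sign rule on its odd elements. Consider the
invariants
\[r_j=\langle u,x^{2j-1}u\rangle\quad(1\leq j<n),\qquad r_n=\langle u,x^{2n-1}u\rangle-1.\]
They are homogeneous, with $\deg r_j=4(j-n)\leq0$.

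\begin{lem}
\label{cyclic}
The map $(g,y)\mapsto(u,x)=(gb_0,\Ad_gy)$ gives an isomorphism $T/(r_1,\ldots,r_n)\simeq\fK$ of graded
equivariant $S$-algebras. The Koszul complex of $r_1,\ldots,r_n$ is a resolution of $\fK$.
\end{lem}

\begin{proof}
Compatibility with the gradings and the $G$-actions is clear from the formulas. We compare points with
values in an arbitrary commutative $\BC$-algebra. For $g\in G$, the conditions $gb_0=u$ and
$g^{-1}xg\in f+\fb$ together are equivalent to
\begin{equation}
\label{adapted}
gb_i\in x^iu+\on{span}(u,xu,\ldots,x^{i-1}u)\qquad(0\leq i\leq2n-1).
\end{equation}
If~\eqref{adapted} holds, then all $r_j$ vanish at $(u,x)$, and $g$ is unique up to right multiplication
by $U$.

Conversely, suppose that all $r_j$ vanish at $(u,x)$. We have
$\langle x^iu,x^ju\rangle=(-1)^i\langle u,x^{i+j}u\rangle$, and $\langle u,x^ku\rangle=0$ for even $k$.
Hence $\langle x^iu,x^ju\rangle=\langle b_i,b_j\rangle$ whenever $i+j\leq2n-1$. Define an operator $h$ by
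$hb_i=x^iu$, and let $h^*$ be its adjoint. The previous equalities say that the self-adjoint operator
$h^*h$ is upper unitriangular. So is $(h^*h)^{-1/2}$, defined by the finite binomial series. Then
$g=h(h^*h)^{-1/2}$ satisfies $g^*g=1$ and~\eqref{adapted}. This proves the first claim.

By~\eqref{kostant}, the $n$ equations $r_j=0$ cut out a subscheme of codimension $n$ in the affine space
$V\times\fg$. The second claim follows.
\end{proof}

\subsection{The cohomology ring}
For $a=\sum v\otimes\beta$ and $a'=\sum w\otimes\beta'$, with $v\in V^{\otimes k}$, $w\in V^{\otimes l}$
and $\beta,\beta'\in B$, we put $a\cdot a'=\sum v\otimes w\otimes\beta\beta'$. If $k=l=1$, we also put
$\langle a,a'\rangle=\sum\langle v,w\rangle\beta\beta'$. This pairing is right $B$-linear in $a'$.

By Corollary~\ref{frame}(b) and induction on $k$, the products $e_{i_1}\cdots e_{i_k}$ form a basis of
the right $B$-module $V^{\otimes k}\otimes B$. They are invariant, so by Corollary~\ref{frame}(a) they
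also form a basis of the invariants over $Z$. Put $e=e_0$. We conclude that
\begin{equation}
\label{bound}
\begin{gathered}
(V^{\otimes k}\otimes B)^G\ \text{ lies in degrees }\geq k(1-2n),\\
\text{and its component of degree }k(1-2n)\text{ is spanned by }e\cdots e.
\end{gathered}
\end{equation}

\begin{prop}
\label{cohomology}
After rescaling $e$, the assignment $u\mapsto e$ defines an isomorphism $\fK\simeq B$ of graded
equivariant $S$-algebras.
\end{prop}

\begin{proof}
\emph{Step 1: $e$ is cyclic.} The tautological element $x\in(\on{End}V\otimes S)^G$ acts on
$V\otimes B$. It has degree $2$, commutes with $G$ and with the right action of $B$, and satisfies
$p(x)=0$. The polynomial $p(z)$ has the form $c_n+(\text{terms without }c_n)$, so it is irreducible in
$Z[z]$. By Gauss's lemma it is irreducible over the fraction field of $Z$. Since $(V\otimes B)^G$ is a
free $Z$-module, the vectors $e,xe,\ldots,x^{2n-1}e$ are linearly independent over $Z$.

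Write $x^ie=\sum_je_ja_{ji}$ with $a_{ji}\in Z$ of degree $2(i-j)$. The matrix $(a_{ji})$ is triangular
with constant diagonal entries. They are nonzero by linear independence. Hence $e,xe,\ldots,x^{2n-1}e$ is
a basis of $V\otimes B$ over $B$.

\emph{Step 2: the relations.} The element $\langle e,x^ie\rangle\in B^G=Z$ has degree $2(i+1-2n)$. So it
vanishes for $i<2n-1$, and it is a constant for $i=2n-1$. If this constant were zero, Step~1 would give
$\langle e,V\otimes B\rangle=0$. In particular $\langle e,w\otimes1\rangle=0$ for all $w\in V$, so that
$e=0$, a contradiction. We rescale $e$ so that
\begin{equation}
\label{normal}
\langle e,x^{2n-1}e\rangle=1.
\end{equation}

\emph{Step 3: commutativity.} Write $e=\sum_ib_i\otimes u_i$. By~\eqref{bound} for $k=2$, the flip of
$V\otimes V$ multiplies $e\cdot e$ by a sign $\varepsilon$. That is, $u_iu_j=\varepsilon u_ju_i$ for all
$i,j$. Now~\eqref{normal} reads
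\[\sum_{i,j}\langle b_i,x^{2n-1}b_j\rangle\,u_iu_j=1,\]
and the coefficients $\langle b_i,x^{2n-1}b_j\rangle\in S$ are symmetric in $i,j$ since $2n-1$ is odd.
Hence $\varepsilon=1$.

\emph{Step 4: bijectivity.} By Step~3, $u\mapsto e$ defines a homomorphism $\varphi\colon T\to B$ of
graded equivariant $S$-algebras. By Step~2 it kills all $r_j$, so it factors through $\fK$. Now
use~\eqref{kostant}. The map $\fK\to B$ makes $B$ an equivariant $\BC[G]$-module. For any such module the
multiplication $\BC[G]\otimes B^G\to B$ is bijective, by descent along the torsor $G\to\pt$. Since
$B^G=Z$, this multiplication is our map $\fK\to B$.
\end{proof}

\subsection{Formality (proof of Theorem~\ref{main})}
\label{formality}
We lift the isomorphism of Proposition~\ref{cohomology} to a morphism of algebras $\fK\to\CA$. All tensor
powers of $T$ and $\fK$ below are taken in $D^G(S)$.

For $m\geq0$, the module $T^{\otimes m}$ is a direct sum of direct summands of the free modules
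$(V^*)^{\otimes k}\otimes S[k(2n-1)]$, $k\geq0$. So morphisms from its shifts to $\CA$ are the same as
equivariant $S$-linear maps on cohomology. Moreover, \eqref{bound} gives
\begin{equation}
\label{vanishing}
\Ext^i(T^{\otimes m},\CA)=0\qquad(i<0).
\end{equation}
In particular, $\varphi\colon T\to B$ lifts to a morphism $\varphi\colon T\to\CA$, which is unital and
multiplicative in the homotopy category.

By Lemma~\ref{cyclic}, $\fK$ is the totalization of the Koszul complex of $r_1,\ldots,r_n$. Since
$\deg r_j\leq0$, the $s$-th term of this complex contributes a sum of shifts $T[a]$ with $a\geq s$. Let
$Q$ be the totalization of the terms with $s\leq1$, that is, the cone of
\[(r_1,\ldots,r_n)\colon\bigoplus_{j=1}^nT[4(n-j)]\to T.\]
The composition of this map with $\varphi$ vanishes on cohomology, hence vanishes. So $\varphi$ extends
to $Q$. The cone of $Q\to\fK$ is a finite iterated extension of objects $T[a]$ with $a\geq2$, and for
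these $\Ext^1(T[a],\CA)=0$ by~\eqref{vanishing}. So $\varphi$ extends further to
$\tilde\varphi\colon\fK\to\CA$. As $T\to\fK$ is surjective, $\tilde\varphi$ induces the isomorphism of
Proposition~\ref{cohomology} on cohomology. Thus it is an isomorphism in $D^G(S)$.

Next, the cone of $T^{\otimes m}\to\fK^{\otimes m}$ is a finite iterated extension of objects
$T^{\otimes m}[a]$ with $a\geq1$. By~\eqref{vanishing}, for all $m\geq0$ we get
\begin{equation}
\label{discrete}
\Hom(\fK^{\otimes m},\CA)\hookrightarrow\Hom(T^{\otimes m},\CA),\qquad
\Ext^{<0}(\fK^{\otimes m},\CA)=0.
\end{equation}
The injectivity for $m=0,2$ shows that $\tilde\varphi$ is unital and multiplicative in the homotopy
category, because $\varphi$ is. This proves the theorem as stated in~\cite{bdfrt}.

Finally, the vanishing in~\eqref{discrete} says that all the mapping spaces
$\on{Map}(\fK^{\otimes m},\CA)$ are discrete. The bar resolution of $\fK$ by free
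algebras~\cite[\S4.7]{lu} presents the space of algebra morphisms $\fK\to\CA$ as the totalization of a
cosimplicial space whose terms are products of these mapping spaces. So it is discrete as well, and it
equals the equalizer of the first two cofaces. This equalizer is the set of morphisms that are unital and
multiplicative in the homotopy category. Hence $\tilde\varphi$ is a morphism of algebras in the
dg-category, in a unique way. \qed

\section{Complements}

\subsection{Uniqueness}
By~\S\ref{formality}, a morphism of algebras $\fK\to\Phi\fR$ is determined by the image of $u$ in
$(V\otimes B)^G$. By~\eqref{bound} and~\eqref{normal}, this image is $\pm e$, and both signs occur. So
there are exactly two such morphisms. Both are isomorphisms, and they differ by the action of $-1\in G$.

\subsection{The Kostant--Whittaker functor}
Let $\CG\in\CH$ be compact. Then $\Phi\CG$ is perfect, hence dualizable. Combining~\eqref{projection}
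with Theorem~\ref{main}, we obtain
\[\Ext^\bullet_{G_\CO}(\CF,\CG\star\CF)\simeq H^\bullet(\Phi\CG\otimes_S\fK)^G.\]
By~\eqref{kostant}, the right hand side is the cohomology of the restriction of $\Phi\CG$ to the Kostant
slice. Thus the relation between the Weil representation and Kostant--Whittaker reduction,
cf.~\cite[\S2.5]{bdfrt}, is a consequence of the proof at the level of $H^\bullet_G(\pt)$-modules.

\end{document}
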